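\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\usig}{\underline{\sigma}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the Gaussian approximation for\\ randomized incomplete $U$-statistics in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

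\begin{document}
\maketitle

\begin{abstract}
Chen and Kato proved that a non-degenerate incomplete $U$-statistic in $\R^d$, built from $n$ observations and about $N$ randomly chosen tuples, is Gaussian on hyperrectangles up to an error of order $\{D_n^2\log^7(dn)/(n\wedge N)\}^{1/6}$, where $D_n$ is a moment bound. We give a short proof of this theorem, with the same bound, for Bernoulli sampling and sampling with replacement at once. We condition on the chosen tuples instead of on the data. The statistic is then a locally dependent sum whose covariance is governed by three scalar counts, and a single Gaussian interpolation gives the result. The proof uses no Hoeffding decomposition, no concentration or maximal inequality for $U$-statistics, and no previously known central limit theorem. Its only non-elementary input is Nazarov's inequality.
\end{abstract}

\section{Introduction}

Consider an i.i.d.\ sample $X_1,\dots,X_n$ from a distribution $P$ on a measurable space $(S,\mathcal S)$, and a symmetric measurable kernel $h:S^r\to\R^d$ of order $r\ge2$ with integrable coordinates. The classical estimator of $\theta=\E[h(X_1,\dots,X_r)]$ is the $U$-statistic
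\[
U_n=\frac1{|I_{n,r}|}\sum_{\iota\in I_{n,r}}h(X_\iota),
\]
where $I_{n,r}$ is the collection of $r$-element subsets of $\{1,\dots,n\}$, which we call tuples, and $X_\iota=(X_i)_{i\in\iota}$. Evaluating $U_n$ takes on the order of $n^rd$ operations. A \emph{randomized incomplete $U$-statistic} $U'_{n,N}$ lowers the cost to about $Nd$ by averaging over roughly $N$ tuples chosen at random. The list of chosen tuples is called the \emph{design}.

The main theorem of Chen and Kato \cite[Theorem 3.1]{CK19} is a Gaussian approximation for $U'_{n,N}$ on hyperrectangles, for non-degenerate kernels, that allows $d\gg n$. Their proof conditions on the data, which makes the sampling error $U'_{n,N}-U_n$ a sum of independent vectors. The moments and the $d\times d$ covariance matrix of that sum are then $U$-statistics themselves and have to be controlled uniformly over coordinates. The remaining part $U_n-\theta$ needs a second Gaussian approximation.

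The purpose of this paper is to prove the same theorem by a much shorter argument, in which we condition on the design. Two summands $h(X_\iota)$ and $h(X_{\iota'})$ are independent unless the tuples meet, and their covariance depends only on $|\iota\cap\iota'|$. So the conditional covariance matrix of $U'_{n,N}$ is a combination of \emph{fixed} matrices with \emph{scalar} random coefficients, and no high-dimensional concentration is needed. Moreover, a typical tuple meets $O(1+N/n)$ of the chosen tuples. With this amount of dependence, the third-order term in Stein's expansion has size $(n\wedge N)^{-1/2}$, which is the right size for every $N$.

\subsection{Existing literature}
Incomplete $U$-statistics, and the formula for their variance in terms of overlaps, go back to \cite{Blom}. For $d=1$, limit laws under random designs are found in \cite{Janson} and Berry--Esseen bounds in \cite{Leung}. In high dimensions, \cite{SCK} extends the theorem and the conditioning argument of \cite{CK19} to growing $r$, and \cite{SDL} treats kernels with some degenerate coordinates. Central limit theorems for independent vectors have since been sharpened \cite{CCKK22,GZ,LM,CCKK26}. They can be substituted into the argument of \cite{CK19}, but this leaves its reduction to independent sums in place.

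Closest to our point of view are \cite{MA} and \cite{CCW}. The former applies Stein's method to the dependency graph of a deterministic design when $d=1$. The latter gives a bound on hyperrectangles for general dependency graphs \cite[Theorem 2]{CCW}. That bound is linear in the sub-exponential norm and involves maximal degrees, whereas the present theorem requires the cube root of $D_n$ and averaged degrees. The local dependence bound of \cite{FK} assumes a non-singular covariance matrix. We therefore prove the bound we need from scratch (Lemma \ref{lem:local}).

The analytic devices in that lemma are known. The expansion over nested neighborhoods is standard in Stein's method \cite{BKR}, and \cite{Rollin} combines it with Gaussian interpolation. The stability of softmax derivatives under small shifts is an idea of \cite{CCK13,CCK17}. Drawing anti-concentration from the Gaussian part of the interpolation appears, for example, in \cite{CCKK22}. The logistic test function is used in \cite{GZ,CCKK26}, and its representation as a mixture of indicators in \cite{GZ}. Our contribution is to show that these devices, applied given the design, yield the whole theorem in one pass.

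\subsection{Organization}
Section \ref{sec:design} puts the two sampling schemes in a common form. Section \ref{sec:GA} states the theorem, and Section \ref{sec:discussions} comments on the scope of the method. The complete proof is in Appendix \ref{sec:proofs}.

\subsection{Notation}
We write $|\cdot|_\infty$ for the largest absolute entry of a vector or matrix, and $\langle B,B'\rangle=\sum_{j,k}B_{jk}B'_{jk}$. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. The $k$-th derivative of $f$ at $x$ in the directions $v_1,\dots,v_k$ is $\nabla^kf(x)[v_1,\dots,v_k]$. We set $P^rf=\E[f(X_1,\dots,X_r)]$ and $\|\xi\|_{\psi_1}=\inf\{c>0:\E[e^{|\xi|/c}]\le2\}$. As in \cite{CK19}, $n\ge4\vee r$ and $d\ge3$. We abbreviate
\[
\nu=n\wedge N,\qquad L=\log(dn).
\]

\section{Randomized incomplete $U$-statistics}\label{sec:design}

Fix an integer $1\le N\le|I_{n,r}|$ and put $p_n=N/|I_{n,r}|$. In both schemes below, the design is a family $(\iota_a)_{a\in\calA}$ of independent random elements of $I_{n,r}\cup\{\emptyset\}$, independent of the data, and
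\[
U'_{n,N}=\frac1{\hN}\sum_{a:\,\iota_a\ne\emptyset}h(X_{\iota_a}),\qquad \hN=|\{a:\iota_a\ne\emptyset\}|.
\]
The value given to $U'_{n,N}$ when $\hN=0$ plays no role.

\subsection{Bernoulli sampling}
Each tuple is kept with probability $p_n$. That is, $\calA=I_{n,r}$, and $\iota_a=a$ with probability $p_n$ while $\iota_a=\emptyset$ otherwise.

\subsection{Sampling with replacement}
Here $\calA=\{1,\dots,N\}$ and each $\iota_a$ is uniform on $I_{n,r}$, so that $\hN=N$.

\begin{rmk}[A common property]
The two schemes can be handled together because both satisfy
\begin{equation}\label{eq:intensity}
\sum_{a\in\calA}\Prob(\iota_a=\iota)=p_n\qquad\text{for every }\iota\in I_{n,r}.
\end{equation}
\end{rmk}

\section{Gaussian approximation}\label{sec:GA}

Let $\calR$ be the class of closed, possibly unbounded, hyperrectangles in $\R^d$. Define $g(x)=\E[h(x,X_2,\dots,X_r)]$, $\Gamma_g=\Cov(g(X_1))$, $\Gamma_h=\Cov(h(X_1,\dots,X_r))$ and $\alpha_n=n/N$. The conditions of \cite{CK19} ask that, for constants $D_n\ge1$ and $\usig>0$ and all $j=1,\dots,d$,
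\begin{itemize}
\setlength{\itemindent}{2.5em}
\item[(C1)] $P^r|h_j|^{2+k}\le D_n^k$ for $k=1,2$;
\item[(C2)] $\|h_j(X_1,\dots,X_r)\|_{\psi_1}\le D_n$;
\item[(C3-ND)] $\Var(g_j(X_1))\ge\usig^2$.
\end{itemize}

\begin{thm}[Chen and Kato {\cite[Theorem 3.1]{CK19}}]\label{thm:main}
Assume (C1), (C2) and (C3-ND), and let $Y\sim N(0,r^2\Gamma_g+\alpha_n\Gamma_h)$. For either sampling scheme,
\begin{align*}
&\sup_{R\in\calR}\left|\Prob\{\sqrt n(U'_{n,N}-\theta)\in R\}-\Prob(Y\in R)\right|\\
&\quad=\sup_{R\in\calR}\left|\Prob\{\sqrt N(U'_{n,N}-\theta)\in R\}-\Prob(\alpha_n^{-1/2}Y\in R)\right|
\le C\left(\frac{D_n^2\log^7(dn)}{n\wedge N}\right)^{1/6},
\end{align*}
where $C$ depends only on $\usig$ and $r$.
\end{thm}

\begin{rmk}[Comparison with the proof in \cite{CK19}]
The original proof applies the high-dimensional central limit theorem of \cite{CCK17} twice, once conditionally and once to the H\'ajek projection. It also uses Talagrand-type inequalities for $U$-statistics \cite{Chen18}, a maximal inequality for the degenerate Hoeffding components \cite{CK20}, a Gaussian comparison theorem, and Nazarov's inequality. It has a separate step for the random denominator $\hN$ and a second pass for sampling with replacement. Of all this we keep only Nazarov's inequality. The results we dispense with are not reproved in another form: the one approximation lemma that replaces them is proved in full below, and the rest is counting.
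\end{rmk}

\begin{rmk}[Comments on the conditions]
We do not use the case $k=2$ of (C1), nor the standing assumption $p_n\le1/2$ of \cite{CK19}. Condition (C3-ND) enters only to bound the diagonal of $\nu(r^2\Gamma_g/n+\Gamma_h/N)$ from below by $\usig^2$. When $N\le n$, it may therefore be weakened to $\min_j\Gamma_{h,jj}\ge\usig^2$, with no assumption on $g$; compare \cite{SDL}.
\end{rmk}

\section{Discussions}\label{sec:discussions}

The design enters the proof only through the counts in Lemma \ref{lem:design}, so any other design for which those counts can be estimated is covered by the same argument. We have aimed at simplicity and do not claim that the exponent $1/6$ is optimal.

The paper \cite{CK19} also contains separate theorems on degenerate kernels, polynomial moments and the bootstrap, which we do not reprove. For a degenerate kernel with $N\ge n$, the relevant scaling is $\sqrt N$, and our third-order term becomes $N^{3/2}/n^2$. Local dependence alone therefore stops at $N$ of order $n^{4/3}$ in that case, as it does in \cite{MA}.

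\appendix
\section{Proofs}\label{sec:proofs}

In this appendix, $\lesssim$ denotes an inequality up to a constant depending only on $\usig$ and $r$.

\subsection{Preliminary lemmas}

The first lemma is the one result that we quote; see \cite{Nazarov} and, for this form, \cite[Theorem 1]{CCKN}.

\begin{lem}[Nazarov's inequality]\label{lem:nazarov}
Let $G\sim N(0,\Sigma)$ in $\R^d$ with $\min_j\Sigma_{jj}\ge\usig^2$, and put $\kappa=(\sqrt{2\log d}+2)/\usig$. Then $\Prob(G\le y+\varepsilon)-\Prob(G\le y)\le\kappa\varepsilon$ for all $y\in\R^d$ and $\varepsilon>0$.
\end{lem}

The symbols $G$, $\Sigma$ and $\kappa$ keep this meaning in the next two lemmas. For $\beta>0$ and $y\in\R^d$, we smooth the indicator of $\{x\le y\}$ by
\[
\varphi(x)=\varphi_y(x)=\Big(1+\sum_{j=1}^de^{\beta(x_j-y_j)}\Big)^{-1},\qquad\text{and we set}\quad w_j=-\partial_j\varphi>0.
\]

\begin{lem}[Logistic smoothing]\label{lem:smooth}
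For all $x,u,v,z\in\R^d$, all $d\times d$ matrices $B$ and all $s>0$,
\begin{align}
w_j(x+v)&\le e^{3\beta|v|_\infty}w_j(x),\label{eq:stable}\\
|\langle B,\nabla^2\varphi(x)\rangle|&\le3\beta|B|_\infty{\textstyle\sum_j}w_j(x),\label{eq:second}\\
|\nabla^3\varphi(x)[u,v,z]|&\le5\beta^2{\textstyle\sum_j}w_j(x)(|u_j|^3+|v_j|^3+|z_j|^3),\label{eq:third}\\
{\textstyle\sum_j}\E[w_j(x+sG)]&\le\kappa/s.\label{eq:anti}
\end{align}
\end{lem}

\begin{proof}
Put $e_j=e^{\beta(x_j-y_j)}$ and $\pi_j=e_j\varphi$. Then $\sum_j\pi_j\le1$ and $w_j=\beta e_j\varphi^2=\beta\varphi\pi_j$. A shift by $v$ changes each of $e_j$ and $\varphi$ by a factor of at most $e^{\beta|v|_\infty}$, which gives (\ref{eq:stable}). The formula $\partial_j\partial_k\varphi=\beta^2\varphi\,(2\pi_j\pi_k-\pi_j\vone\{j=k\})$ gives (\ref{eq:second}). With $\pi(v)=\sum_j\pi_jv_j$ and products of vectors taken coordinatewise,
\[
\nabla^3\varphi[u,v,z]=\beta^3\varphi\,\{-\pi(uvz)+2\pi(u)\pi(vz)+2\pi(v)\pi(uz)+2\pi(z)\pi(uv)-6\pi(u)\pi(v)\pi(z)\}.
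\]
By H\"older's inequality, each of the five products is at most
\[
\{\pi(|u|^3)\pi(|v|^3)\pi(|z|^3)\}^{1/3}\le\pi(|u|^3+|v|^3+|z|^3)/3
\]
in absolute value. Since $13/3\le5$, this gives (\ref{eq:third}).

For (\ref{eq:anti}), take i.i.d.\ standard exponential variables $T_0,\dots,T_d$ independent of $G$, and let $\eta_j=\beta^{-1}\log(T_j/T_0)$. Then $\Prob(x\le y+\eta)=\E[\exp(-T_0\sum_je_j)]=\varphi(x)$. Lemma \ref{lem:nazarov}, applied given $\eta$, shows that $\E[\varphi(x+sG-\varepsilon)-\varphi(x+sG)]\le\kappa\varepsilon/s$. Divide by $\varepsilon$ and let $\varepsilon\downarrow0$.
\end{proof}

For a family of sets $(\iota_a)$, write $a\sim b$ if $\iota_a\cap\iota_b\neq\emptyset$, with $a=b$ allowed, and let $\deg(a)=|\{b:b\sim a\}|$.

\begin{lem}[Gaussian approximation under local dependence]\label{lem:local}
Let $(\iota_a)$ be a finite non-random family of nonempty subsets of $\{1,\dots,n\}$. Let $W=\sum_a\xi_a$, where each $\xi_a$ is a centered $\R^d$-valued function of $X_{\iota_a}$ with finite sixth moments. For $\beta>0$, define
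\[
\Omega=\Big\{\max_a\sum_{b\sim a}|\xi_b|_\infty\le1/\beta\Big\},\qquad
\mu=\max_{a,j}\E|\xi_{a,j}|^3+\max_a\big\{\Prob(\Omega^c)\,\E|\xi_a|_\infty^6\big\}^{1/2}.
\]
Then, with an absolute constant $C$,
\[
\sup_{y\in\R^d}|\Prob(W\le y)-\Prob(G\le y)|\le\frac2n+C\kappa\Big\{\frac L\beta+\beta|\Cov(W)-\Sigma|_\infty+\beta^2\mu\sum_a\deg(a)^2\Big\}.
\]
\end{lem}

\begin{proof}
\underline{Step 1: Interpolation}. Fix $y$ and take $G$ independent of the data. For $t\in(0,1)$, let
\[
f(x)=t^{-1}\E[\varphi(\sqrt t\,x+\sqrt{1-t}\,G)],\qquad\omega_j(x)=\E[w_j(\sqrt t\,x+\sqrt{1-t}\,G)].
\]
The bounds (\ref{eq:stable})--(\ref{eq:third}) remain true with $(f,\omega_j)$ in place of $(\varphi,w_j)$, and (\ref{eq:anti}) gives
\begin{equation}\label{eq:uniform}
{\textstyle\sum_j}\omega_j(x)\le\kappa_t:=\kappa/\sqrt{1-t}\qquad\text{for every }x\in\R^d.
\end{equation}
Gaussian integration by parts yields
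\begin{equation}\label{eq:slepian}
2\frac{d}{dt}\E[\varphi(\sqrt t\,W+\sqrt{1-t}\,G)]=\E[W^T\nabla f(W)]-\E\langle\Sigma,\nabla^2f(W)\rangle.
\end{equation}
By (\ref{eq:second}) and (\ref{eq:uniform}), replacing $\Sigma$ by $\Cov(W)$ on the right costs at most $3\kappa_t\beta|\Cov(W)-\Sigma|_\infty$.

\underline{Step 2: Local expansion}. Let $V_a$, $V_{ab}$ and $V_{abc}$ be the sums of $\xi_k$ over those $k$ for which $\iota_k$ meets $\iota_a$, $\iota_a\cup\iota_b$ and $\iota_a\cup\iota_b\cup\iota_c$, respectively. Then $W-V_a$ is independent of $\xi_a$, $W-V_{ab}$ of $(\xi_a,\xi_b)$, and $W-V_{abc}$ of $(\xi_a,\xi_b,\xi_c)$. Let $(\xi'_a)$ be a copy of the family $(\xi_a)$, independent of the data. Since $\E[\xi_a^T\nabla f(W-V_a)]=0$ and $\Cov(W)=\sum_{a\sim b}\E[\xi_a\xi_b^T]$, with the sum over ordered pairs,
\begin{equation}\label{eq:two}
\begin{split}
\E[W^T\nabla f(W)]&=\sum_{a\sim b}\int_0^1\E\,\nabla^2f(W-sV_a)[\xi_a,\xi_b]\,ds,\\
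\E\langle\Cov(W),\nabla^2f(W)\rangle&=\sum_{a\sim b}\E\,\nabla^2f(W)[\xi'_a,\xi'_b].
\end{split}
\end{equation}
If the argument of $\nabla^2f$ is moved to $W-V_{ab}$ in both lines, the $(a,b)$ terms become equal, by independence. It remains to bound the cost of this move.

Let $(u,v)=(\xi_a,\xi_b)$ and $s\in[0,1]$ for the first line, and $(u,v)=(\xi'_a,\xi'_b)$ and $s=0$ for the second. The displacement $V_{ab}-sV_a$ is a combination, with coefficients in $[0,1]$, of the $\xi_c$ with $c\sim a$ or $c\sim b$. Put $z_\tau=W-V_{ab}+\tau(V_{ab}-sV_a)$. By (\ref{eq:third}),
\[
\big|\{\nabla^2f(z_1)-\nabla^2f(z_0)\}[u,v]\big|\le5\beta^2\sum_{c:\,c\sim a\text{ or }c\sim b}\ \int_0^1\sum_j\omega_j(z_\tau)(|u_j|^3+|v_j|^3+|\xi_{c,j}|^3)\,d\tau.
\]
Fix $c$. The vector $z_\tau-(W-V_{abc})$ is a combination, with coefficients in $[0,1]$, of the terms of $V_{abc}$. On $\Omega$ its max-norm is thus at most $3/\beta$, and (\ref{eq:stable}) gives $\omega_j(z_\tau)\le e^9\omega_j(W-V_{abc})$. Each $\zeta\in\{u,v,\xi_c\}$ is independent of $W-V_{abc}$. Using (\ref{eq:uniform}) both on and off $\Omega$, and then the Cauchy--Schwarz inequality,
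\[
\E\sum_j\omega_j(z_\tau)|\zeta_j|^3\le e^9\sum_j\E[\omega_j(W-V_{abc})]\,\E|\zeta_j|^3+\kappa_t\E[|\zeta|_\infty^3\vone_{\Omega^c}]\le e^9\kappa_t\mu.
\]
The number of triples $(a,b,c)$ involved is at most $\sum_{a\sim b}\{\deg(a)+\deg(b)\}=2\sum_a\deg(a)^2$. So the two lines of (\ref{eq:two}) differ by at most $C\kappa_t\beta^2\mu\sum_a\deg(a)^2$. Since $\int_0^1\kappa_t\,dt=2\kappa$, integrating (\ref{eq:slepian}) gives
\[
\rho:=\sup_y|\E\varphi_y(W)-\E\varphi_y(G)|\le C\kappa\Big\{\beta|\Cov(W)-\Sigma|_\infty+\beta^2\mu\sum_a\deg(a)^2\Big\}.
\]

\underline{Step 3: Removing the smoothing}. With $\delta=L/\beta$ we have $e^{-\beta\delta}=1/(dn)$, and hence
\[
\vone\{x\le y-\delta\}-n^{-1}\le\varphi_y(x)\le\vone\{x\le y+\delta\}+n^{-1}.
\]
Applying this to $\varphi_{y+\delta}$ and $\varphi_{y-\delta}$, we obtain
\[
\Prob(G\le y-2\delta)-\rho-2/n\le\Prob(W\le y)\le\Prob(G\le y+2\delta)+\rho+2/n.
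\]
Lemma \ref{lem:nazarov} completes the proof.
\end{proof}

The last lemma concerns the random design only. Let $m_i=|\{a:i\in\iota_a\}|$ and $\lambda=rN/n$. Let $Q_1$ and $Q_2$ be the numbers of ordered pairs $a\ne b$ with $|\iota_a\cap\iota_b|=1$ and with $|\iota_a\cap\iota_b|\ge2$, respectively. Define
\begin{gather*}
\calE=\big\{\hN\ge N/2,\ \max_im_i\le2\lambda+2\log n\big\},\qquad K=\sum_a\deg(a)^2,\\
\Delta=|\hN-\hN^2/N|+|Q_1-r^2\hN^2/n|+Q_2.
\end{gather*}

\begin{lem}[Counting overlaps]\label{lem:design}
For either sampling scheme, $\Prob(\calE^c)\le5/\nu$, $\E[K]\lesssim N^3/\nu^2$ and $\E[\Delta]\lesssim N^2/\nu^{3/2}$.
\end{lem}

\begin{proof}
By (\ref{eq:intensity}), $\hN$ and $m_i$ are sums of independent indicators with means $N$ and $\lambda$. Thus $\Var(\hN)\le N$ and $\Prob(\hN<N/2)\le4/N$. Also $\E[e^{m_i}]\le e^{2\lambda}$, so $\Prob(m_i>2\lambda+2\log n)\le n^{-2}$. This proves the first bound.

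Since $\deg(a)\le\sum_{i\in\iota_a}m_i$, we have $K\le r\sum_a\sum_{i\in\iota_a}m_i^2=r\sum_im_i^3$. The second bound follows from $\E[m_i^3]\le\lambda+3\lambda^2+\lambda^3$, which gives $\E[K]\lesssim N+N^3/n^2$.

Let $q_1$ and $q_2$ be the probabilities that a uniform tuple meets a fixed tuple in exactly one point and in at least two points. Then $q_2\le\binom r2\frac{r(r-1)}{n(n-1)}\lesssim n^{-2}$. The mean size of the intersection is $r^2/n$, so $0\le r^2/n-q_1\le rq_2$. By (\ref{eq:intensity}), a fixed tuple meets on average $Nq_1$ of the $\iota_b$ in one point, and $Nq_2$ of them in at least two. Hence $\E[Q_2]\le N^2q_2$. Likewise, $\E[Q_1]$ equals $N^2q_1$ for Bernoulli sampling and $N(N-1)q_1$ for sampling with replacement. The indicators $J_{ab}=\vone\{|\iota_a\cap\iota_b|=1\}$ of disjoint pairs $\{a,b\}$ are independent. For distinct $a,b,c$, the indicators $J_{ab}$ and $J_{ac}$ are independent given $\iota_a$. Therefore
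\[
\Var(Q_1)\le2\sum_{a\ne b}\E[J_{ab}]+4\sum_{a,b,c\text{ distinct}}\E[J_{ab}J_{ac}]\le2N^2q_1+4N^3q_1^2.
\]
Finally, $\E|\hN-N|\le\sqrt N$, and $\E|\hN^2-N^2|\le3N^{3/2}$ by the Cauchy--Schwarz inequality. Together these estimates give
\[
\E[\Delta]\lesssim\sqrt N+\frac N{\sqrt n}+\frac{N^{3/2}}n+\frac{N^2}{n^2}\lesssim\frac{N^2}{\nu^{3/2}}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\underline{Step 1: Reductions}. Write $D=D_n$. The class $\calR$ is invariant under positive scaling. This gives the equality in the theorem, and it allows us to compare instead
\[
W=\sqrt\nu\,(U'_{n,N}-\theta)\qquad\text{with}\qquad G\sim N(0,\Sigma),\quad\Sigma=\nu\,(r^2\Gamma_g/n+\Gamma_h/N).
\]
By Jensen's inequality and (C3-ND), $\Gamma_{h,jj}\ge\Gamma_{g,jj}\ge\usig^2$. So $\Sigma_{jj}\ge\usig^2$, and $\kappa\lesssim\sqrt L$.

Replacing $h$ by $(h^T,-h^T)^T$ preserves the conditions, at most doubles $L$, and turns hyperrectangles into sets $\{x\le y\}$. Infinite endpoints are reached by monotone limits. It is therefore enough to show that
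\[
\sup_{y\in\R^d}|\Prob(W\le y)-\Prob(G\le y)|\lesssim\varpi:=(D^2L^7/\nu)^{1/6}.
\]
We may assume that $\varpi$ is smaller than a constant $c_r\le1$ depending only on $r$, since otherwise the bound is trivial. In particular $D^2\le\nu\le n$. By (C1), $|\theta_j|\le D^{1/3}\le D$. After replacing $h$ by $h-\theta$, we thus have $\theta=0$ and
\begin{equation}\label{eq:moments}
P^r|h_j|^3\le8D,\qquad P^re^{|h_j|/D}\le2e<6.
\end{equation}

Now fix a design in $\calE$. We apply Lemma \ref{lem:local}, conditionally on this design, to its nonempty $\iota_a$, with
\[
\xi_a=\frac{\sqrt\nu}{\hN}\,h(X_{\iota_a}),\qquad\beta=(L\sqrt\nu/D)^{1/3}\ge1.
\]
Probabilities and expectations in Steps 2 and 3 refer to the data only.

\underline{Step 2: The covariance}. The matrix $\E[h(X_\iota)h(X_{\iota'})^T]$ equals $0$ if $\iota\cap\iota'=\emptyset$, $\Gamma_g$ if $|\iota\cap\iota'|=1$, and $\Gamma_h$ if $\iota=\iota'$. In every case its entries are bounded by $\max_jP^rh_j^2\le4D$. Hence, for a matrix $B$ with $|B|_\infty\le4DQ_2$,
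\[
\Cov(W)=\frac\nu{\hN^2}\big(\hN\Gamma_h+Q_1\Gamma_g+B\big),\qquad\text{while}\qquad\Sigma=\frac\nu{\hN^2}\Big(\frac{\hN^2}N\Gamma_h+\frac{r^2\hN^2}n\Gamma_g\Big).
\]
Since $\hN\ge N/2$, it follows that $|\Cov(W)-\Sigma|_\infty\le16\nu D\Delta/N^2$.

\underline{Step 3: The moment $\mu$}. Let $H=\max_{\iota\in I_{n,r}}|h(X_\iota)|_\infty$. By (\ref{eq:moments}) and a union bound,
\[
\Prob\{H>(r+2)DL\}\le6dn^r(dn)^{-r-2}\le6/(dn^2).
\]
On $\calE$ we have $\deg(a)\le2r(rN/n+L)\le2r(r+1)NL/\nu$. So when $H\le(r+2)DL$, there is a constant $C_r$ depending only on $r$ such that
\[
\beta\sum_{b\sim a}|\xi_b|_\infty\le\beta\deg(a)\frac{2\sqrt\nu}NH\le C_r\frac{\beta DL^2}{\sqrt\nu}=C_r\varpi^2\le1,
\]
provided $c_r$ is small enough. Thus $\Prob(\Omega^c)\le6/(dn^2)$. By (\ref{eq:moments}), $P^r|h|_\infty^6\le\sum_jP^rh_j^6\lesssim dD^6$. Since $D^2\le n$, we conclude that
\[
\mu\lesssim\frac{\nu^{3/2}}{N^3}\Big(D+\frac{D^3}n\Big)\lesssim\frac{\nu^{3/2}D}{N^3}.
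\]

\underline{Step 4: Conclusion}. For every design in $\calE$, Lemma \ref{lem:local} now gives
\[
\sup_y\big|\Prob\{W\le y\mid(\iota_a)\}-\Prob(G\le y)\big|\lesssim\frac1n+\sqrt L\,\Big(\frac L\beta+\frac{\beta\nu D}{N^2}\Delta+\frac{\beta^2\nu^{3/2}D}{N^3}K\Big).
\]
Off $\calE$ we bound the left side by $1$. Averaging over the design with Lemma \ref{lem:design}, and using $\beta\le\beta^2$,
\[
\sup_y|\Prob(W\le y)-\Prob(G\le y)|\lesssim\frac1\nu+\frac{L^{3/2}}\beta+\frac{\beta^2D\sqrt L}{\sqrt\nu}=\frac1\nu+2\varpi\le3\varpi.
\]
This proves the theorem. \qed

\end{document}
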